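\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\LARGE\bf Charge localization around disclinations\\[4pt] of either sign in monolayer graphite}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Within the Dirac continuum model we find the exact static polarization of a graphite sheet with one disclination. From it we derive, in the random phase approximation, the self-energy of a point charge at any distance from the defect. We prove that every ring of $n\ge4$ carbon atoms other than the hexagon attracts charge of either sign, for every strength of the Coulomb interaction and every conical shape of the sheet. In particular the pentagon and the square, which repel in the purely geometric theory, bind infinitely many states.
\end{abstract}

\section{Introduction}

It has been known since the work of Linet~\cite{Lin} and Smith~\cite{Smi} that a charge in a conical space exerts a force on itself. The effect was carried over to disclinations in solids~\cite{Fur} and later to arrays and distributions of defects~\cite{Many,Khu}. In these treatments the electric field lives in the curved space. Here we consider a curved sheet in ordinary flat space, where the force can only come from the polarization of the sheet.

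A ring of $n\ne6$ atoms changes a graphite sheet in two ways. It makes the sheet a cone of total angle $2\pi/p$, with $p=6/n$, whose curvature is positive for $n<6$ and negative for $n>6$. It also changes the connectivity of the lattice. Tamura and Tsukada~\cite{Tam} studied this second effect, and Lammert and Crespi~\cite{Lam} showed that at long wavelengths it acts as a fictitious flux through the apex.

Azevedo, Furtado and Moraes~\cite{AFM} kept only the curvature. For a charge $q$ at distance $r$ from the ring, with dielectric constant $\varepsilon$, they proposed the self-energy
\begin{equation}\label{old}
\frac{q^2}{4\pi\varepsilon}\frac{\kappa(p)}{r},\qquad
\kappa(p)=2\int_0^\infty\frac{p\coth px-\coth x}{\sinh x}\,dx .
\end{equation}
They concluded that rings with $n>6$ bind charge while rings with $n<6$ repel it, and they called for a theory combining curvature with connectivity. Equation (\ref{old}) is the result for a line defect in a three-dimensional medium. It does not follow for a monolayer, because changing the metric on a single surface leaves the field energy unchanged.

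Later work on Dirac electrons on a cone gave the density of states and the ground-state charge~\cite{Lam,Sit}. The closest calculation to ours is that of Chakraborty, Gupta and Sen~\cite{Cha}, who studied the screening of a charge placed at the apex. To find a force one must move the charge off the apex, and this requires the response to potentials of every angular momentum, which to our knowledge has not been computed. We obtain it in Equation (\ref{main}). It leads to a $1/r$ law with a new coefficient, which contains both curvature and connectivity and which we prove to be negative for $n=4$, $n=5$ and all $n\ge7$.

\section{The polarization}

This section is devoted to the linear response of the undoped sheet at zero temperature. The metric is $ds^2=dr^2+r^2d\theta^2/p^2$, with $0\le\theta<2\pi$. The electrons form four species of massless Dirac fermions with velocity $v_F$. In units $\hbar v_F=1$, each species splits into radial Hamiltonians on $L^2(dr)$~\cite{Lam,Cha},
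\begin{equation}
h_j=\begin{pmatrix}0&\partial_r+j/r\\-\partial_r+j/r&0\end{pmatrix},
\qquad j\in p(\mathbb Z+\alpha),\qquad \alpha=\pm\frac n4 .
\end{equation}
At the apex we keep the least singular solution, which behaves as $r^{|j|}$. The channel $j=0$, present when $4$ divides $n$, is defined as the limit $j\to0^+$ or $j\to0^-$. Neither this choice nor the sign of $\alpha$ will affect the result.

Since ${\rm diag}(1,-1)$ anticommutes with $h_j$, the unperturbed sheet carries no charge density. We write the second-order energy of one species in a potential $V$ as $-(V,PV)/32$. With this normalization the known result for the plane is $P=\sqrt{-\nabla^2}$~\cite{Gon}. On the cone, rotation and scale invariance give
\begin{equation}
P\,r^{-1/2+i\nu}e^{im\theta}=P_m(\nu)\,r^{-3/2+i\nu}e^{im\theta},
\qquad m\in\mathbb Z,\quad \nu\in\mathbb R .
\end{equation}
Throughout we put $\mu=p|m|$ and $z=\nu^2+\frac14$. By the Mellin transform of the Bessel function $J_\mu$, the corresponding multiplier for $\sqrt{-\nabla^2}$ on the cone is
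\begin{equation}
\lambda_\mu(\nu)=2R(\mu+i\nu)R(\mu-i\nu),\qquad
R(x)=\frac{\Gamma(x/2+3/4)}{\Gamma(x/2+1/4)} .
\end{equation}

We first collect some properties of this function, allowing a complex index $\sigma$. The recurrence and reflection formulas for $\Gamma$ give
\begin{equation}\label{rec}
\lambda_\sigma\lambda_{\sigma+1}=\sigma(\sigma+1)+z,\qquad
R(-x)=R(x)\tan\pi\left(\tfrac14-\tfrac x2\right),
\end{equation}
and also
\[
w(x)\equiv\frac1\pi{\rm Re}\,\frac1{\lambda_{ix}}
=\frac{\cosh\pi\nu}{4\pi^3}
\left|\Gamma\!\left(\tfrac14+i\tfrac{x+\nu}2\right)
\Gamma\!\left(\tfrac14+i\tfrac{x-\nu}2\right)\right|^2>0 ,
\]
which is a continuous Hahn weight~\cite{Ask}. The function $1/\lambda_\sigma$ is analytic for ${\rm Re}\,\sigma\ge0$, and $\lambda_\sigma=\sigma+z/(2\sigma)+\dots$ at infinity. Writing $\langle f\rangle=\int_{\mathbb R}fw\,dx$, Poisson's formula for the half-plane therefore gives
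\begin{equation}\label{poi}
\frac1{\lambda_\sigma}=\left\langle\frac{\sigma}{\sigma^2+x^2}\right\rangle,
\qquad\langle1\rangle=1,\qquad\langle x^2\rangle=\frac z2 .
\end{equation}
For $\sigma>0$ this and Jensen's inequality imply
\begin{equation}\label{jen}
\sigma\le\lambda_\sigma\le\sigma+\frac z{2\sigma}.
\end{equation}

We shall meet the combination $Y(\sigma)=\sigma^2\lambda_\mu/\lambda_\sigma-\mu\sigma$ at $\sigma=\mu+i\eta$. For $\mu=0$ its real part is $-\pi\lambda_0\eta^2w(\eta)$. For $\mu>0$, Equation (\ref{poi}) gives
\begin{equation}\label{del}
{\rm Re}\,Y=\lambda_\mu\langle\Delta\rangle,\qquad
\Delta(x,\eta)=x^2\left[\frac{\mu}{\mu^2+x^2}-{\rm Re}\,\frac{\mu+i\eta}{(\mu+i\eta)^2+x^2}\right].
\end{equation}
Put $u=x^2/\mu^2$, $\xi=\sqrt{u/(1+u)}$ and $d=1+\eta^2/\mu^2-3u$. Then
\[
\Delta=\frac{\eta^2\xi^2}{\mu}\,\frac{d}{(d+2u)^2+4u}.
\]
For $d>0$ the last denominator is at least $4d\,[u+\sqrt{u(1+u)}\,]=4d\,\xi/(1-\xi)$. For $d<0$ we use $|d|\le2u+|d+2u|$, which bounds the modulus of the last fraction by $\frac12+1/(4\sqrt u)$. Thus
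\begin{equation}\label{db}
-\frac{\eta^2}{\mu}\le\Delta\le\frac{\xi(1-\xi)\eta^2}{4\mu}\le\frac{\eta^2}{16\mu},
\qquad \Delta\le\mu\xi^2 ,
\end{equation}
where the last bound comes from dropping the second term in (\ref{del}).

We now compute $P_m$. For $\omega>0$ and $r<r'$, the kernel of $(h_j-i\omega)^{-1}$ is $G_j=i\omega\sqrt{rr'}\,\phi_j(\omega r)\chi_j(\omega r')^T$, with
\[
\phi_j=(I_{j-1/2},\,iI_{j+1/2})^T,\qquad \chi_j=(K_{j-1/2},\,-iK_{j+1/2})^T .
\]
For $j<0$ the orders of both functions $I$ change sign. The potential couples $j$ to $j'=j+\mu$. Let $\sigma=j+j'$, and let $\pm$ inside $\Gamma$ denote the product over both signs. We use the standard formulas~\cite{GR}
\begin{align*}
I_a(y)I_b(y)&=\sum_{l\ge0}\frac{\Gamma(a+b+2l+1)\,(y/2)^{a+b+2l}}{l!\,\Gamma(a+b+l+1)\Gamma(a+l+1)\Gamma(b+l+1)},\\
\int_0^\infty y^{t-1}K_aK_b\,dy&=\frac{2^{t-3}}{\Gamma(t)}\,\Gamma\!\left(\frac{t\pm a\pm b}2\right),\qquad t>|a|+|b| .
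\end{align*}
Adding the two spinor components, they give
\begin{align*}
\phi_j^T\phi_{j'}&=\sigma\sum_s\frac{\Gamma(s-\frac12)\,(y/2)^{s-3/2}}
{\Gamma(\frac34+\frac{s\pm\sigma}2)\,\Gamma(\frac14+\frac{s\pm\mu}2)},\\
\int_0^\infty y^{s+1/2}\chi_j^T\chi_{j'}\,dy&=-\sigma\,2^{s-3/2}\,
\frac{\Gamma(\frac14+\frac{s\pm\sigma}2)\,\Gamma(\frac34+\frac{s\pm\mu}2)}{\Gamma(s+\frac32)} .
\end{align*}
Here, with $l=0,1,2,\dots$,
\begin{equation}\label{seq}
s=|\sigma|+\tfrac12+2l\quad\hbox{if }jj'>0,\qquad
s=\mu+\tfrac32+2l\quad\hbox{if }jj'<0 .
\end{equation}
For $r<r'$ the response kernel of this pair of channels is therefore
\begin{equation}\label{ker}
-\int\frac{d\omega}{2\pi}\,{\rm tr}\,G_j(r,r')G_{j'}(r',r)
=-\frac{\sigma^2}{\pi\sqrt{rr'}}\sum_s\frac{c(s)}{s^2-\frac14}\left(\frac r{r'}\right)^s,
\end{equation}
where
\[
c(s)=\frac{R(s+\mu)R(s-\mu)}{R(s+\sigma)R(s-\sigma)} .
\]
The kernel is symmetric in $r$ and $r'$, and its Mellin multiplier is $-S$, with
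\begin{equation}
S(\sigma)=\frac{2\sigma^2}\pi\sum_s\frac{s\,c(s)}{(s^2-\frac14)(s^2+\nu^2)} .
\end{equation}
Similar series describe loops in anti-de Sitter space~\cite{Car}. We write $S_+$ for the sum over $s=\sigma+\frac12+2l$ and $S_-$ for the sum over $s=\mu+\frac32+2l$.

Equation (\ref{ker}) does not fix terms concentrated at $r=r'$. These are the same as in the plane. Indeed, near any point other than the apex, the imaginary-time propagators of the cone and the plane differ by a solution of the homogeneous Dirac equation, which is smooth. The two density correlators then differ by at most a constant times the inverse square of the separation, and this is integrable in three-dimensional space-time. Likewise the kernels of $\sqrt{-\nabla^2}$ differ by a smooth function. Each angular component of $P-\sqrt{-\nabla^2}$ is thus a convolution with a locally integrable function of $\ln(r/r')$, which decays exponentially. By the Riemann--Lebesgue lemma,
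\begin{equation}\label{loc}
P_m(\nu)-\lambda_\mu(\nu)\to0\qquad(\nu\to\infty).
\end{equation}
In particular no derivatives of $\delta(r-r')$ occur. Denoting by a tilde the subtraction of the value at $\nu=0$, and including the angular normalization $p/2\pi$, we obtain
\begin{equation}\label{sum}
\tilde P_m(\nu)=-\frac{8p}{\pi}\sum_j\tilde S .
\end{equation}

The sum over $j$ can be done because $S_+-S_-$ is elementary. As a function of $\zeta=i\nu$, the ratio $\lambda_\mu/\lambda_\sigma$ is even, and by (\ref{rec})
\[
\frac{\lambda_\mu}{\lambda_\sigma}
=c(\zeta)\tan\pi\!\left(\tfrac14-\tfrac{\zeta-\mu}2\right)\cot\pi\!\left(\tfrac14-\tfrac{\zeta-\sigma}2\right).
\]
Take $\sigma=\mu+i\eta$ with $\eta\ne0$. The poles with ${\rm Re}\,\zeta>0$ are simple and lie at the values of $s$ occurring in $S_\pm$, with residues $\pm\frac2\pi c(s)\tan\frac\pi2(\sigma-\mu)$. The ratio is bounded on large circles that avoid the poles, and it equals $\mu/\sigma$ at $\zeta=\pm\frac12$. Hence $(\lambda_\mu/\lambda_\sigma-\mu/\sigma)/(\frac14-\zeta^2)$ is the sum of its partial fractions, which is to say
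\begin{equation}\label{jump}
S_+(\sigma)-S_-(\sigma)=\frac{Y(\sigma)}{2z}\cot\frac{\pi(\sigma-\mu)}2 .
\end{equation}

Next we use the Abel--Plana formula~\cite{Sah}. For $0<\alpha<1$ it reads
\[
p\sum_{k\ge0}f(p(k+\alpha))=\int_0^\infty\! f\,dj+i\int_0^\infty\!
\left[\frac{f(iy)}{e^{2\pi(y/p+i\alpha)}-1}-\frac{f(-iy)}{e^{2\pi(y/p-i\alpha)}-1}\right]dy .
\]
It holds for $f$ analytic in ${\rm Re}\,j\ge0$ and bounded by $(1+{\rm Re}\,j)^{-2}$ times a polynomial in $|{\rm Im}\,j|$. On a finite interval there is a similar term, of opposite sign, at the right end. To check the hypothesis, note that $|R(x)|$ is comparable to $|x|^{1/2}$ for ${\rm Re}\,x\ge\frac12$. At fixed $\nu$, and for $u\ge0$, the $l$-th term of $\tilde S_+(\mu+u+iy)$ is then at most
\begin{equation}\label{est}
(1+u)^2(1+u+l)^{-9/2}(1+l)^{-1/2}
\end{equation}
times a polynomial in $|\mu|$ and $|y|$. The sum of (\ref{est}) over $l$ is $O((1+u)^{-2})$. In the same way $\tilde S_-$ is polynomially bounded for $|{\rm Re}\,\sigma|\le{\rm Re}\,\mu$. Both estimates also hold for complex $\mu$ with ${\rm Re}\,\mu\ge1$.

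We apply the formula to the three ranges $j>0$, $-\mu<j<0$ and $j<-\mu$ in (\ref{sum}). The boundary terms at $j=0$ contain only the difference (\ref{jump}). The reflection $j\to-\mu-j$ shows that those at $j=-\mu$ are the same with $\alpha\to-\alpha$. (For $\mu=0$ the middle range is empty, and the even function $S_-$ cancels from the total.) With $\eta=2y$, the two exponential factors add up to $\Theta(\eta)-1$, where
\begin{equation}
\Theta(\eta)=\frac{\sinh(\pi\eta/p)}{\cosh(\pi\eta/p)-\cos2\pi\alpha}.
\end{equation}
We find $\tilde P_m=F+\tilde T$, where
\begin{align*}
F&=-\frac4\pi\left[\mu\int_{-1}^1\tilde S_-(\mu u)\,du+2\int_0^\infty\tilde S_+(\mu+u)\,du\right],\\
T&=-\frac2{\pi z}\int_0^\infty[\Theta(\eta)-1]\coth\frac{\pi\eta}2\,[Y(\mu+i\eta)+Y(\mu-i\eta)]\,d\eta .
\end{align*}
The last bracket is $O(\eta^2)$, so integer $\alpha$ is included by dominated convergence.

The term $F$ depends on the cone only through $\mu$, and the plane determines it. Let $T_0$ be $T$ with the planar value $\Theta=\tanh(\pi\eta/2)$. The function $F+\tilde T_0-\tilde\lambda_\mu$ is analytic for ${\rm Re}\,\mu>0$, is polynomially bounded for ${\rm Re}\,\mu\ge1$, and vanishes at $\mu=1,2,\dots$. By Carlson's theorem~\cite{Tit} such a function vanishes identically, and by continuity this extends to $\mu=0$. Hence $P_m-\lambda_\mu-(T-T_0)$ is independent of $\nu$.

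The expressions for ${\rm Re}\,Y$ and the bounds (\ref{db}) give $T-T_0=O(\lambda_\mu/z)$, which tends to zero at large $\nu$. By (\ref{loc}) the constant vanishes. Defining
\begin{equation}
W(x)=\Theta(x)\coth\frac{\pi x}2-1 ,
\end{equation}
we arrive at the exact polarization,
\begin{equation}\label{main}
\begin{aligned}
P_0(\nu)&=\lambda_0(\nu)\left[1+\frac2z\langle x^2W(x)\rangle\right],\\
P_m(\nu)&=\lambda_\mu(\nu)\left[1-\frac4{\pi z}\int_0^\infty W(\eta)\langle\Delta\rangle\,d\eta\right],\qquad m\ne0 .
\end{aligned}
\end{equation}
Here $\langle\Delta\rangle={\rm Re}\,[(\mu+i\eta)^2/\lambda_{\mu+i\eta}]-\mu^2/\lambda_\mu$, so each line is a single integral of gamma functions.

The derivation holds for any $p>0$ and any flux $\alpha$. For a ring of $n$ atoms,
\begin{equation}\label{theta}
\Theta(x)=\begin{cases}
\tanh(n\pi x/6),& n\hbox{ odd},\\
\tanh(n\pi x/12),& n\equiv2\pmod4,\\
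\coth(n\pi x/12),& n\equiv0\pmod4 .
\end{cases}
\end{equation}
Notice that $W$ vanishes for $n=3$ as well as for $n=6$. The method of images requires this, since that cone is the plane folded by a half turn.

\section{The self-interaction}

We now place the sheet in Euclidean space as the surface $\vec X=r\vec\gamma(\theta)$, where $\vec\gamma$ is any smooth simple closed curve of length $2\pi/p$ on the unit sphere, traversed at constant speed. For $n>6$ the curve cannot be a circle, so we assume no symmetry.

Let $C$ be the operator on the sheet with kernel $1/(2\pi|\vec X-\vec X'|)$, and let $B=P^{-1}$. Restoring units, the Coulomb coupling of the four species is $g=\pi e^2/(2\varepsilon\hbar v_F)$. In the random phase approximation, an external charge density $\rho$ has the energy
\begin{equation}
{\cal E}=\frac\pi\varepsilon\min_{\rho_i}\left[(\rho+\rho_i,C(\rho+\rho_i))+\frac1g(\rho_i,B\rho_i)\right].
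\end{equation}
The first term is the field energy and the second is the electronic cost of the induced density $\rho_i$. Shifting $\rho_i$ by $-g\rho/(1+g)$ and completing the square, we get
\begin{equation}\label{sq}
\frac\varepsilon\pi{\cal E}=\frac{(\rho,C\rho)}{1+g}
+\frac g{(1+g)^2}\Big[(\rho,f)-(f,(B+gC)^{-1}f)\Big],\quad f=(B-C)\rho .
\end{equation}
In the plane $B=C$ and only the first term is present. The self-energy $U$ is obtained by subtracting the planar energy of the same distribution and letting $\rho$ shrink to a point charge $q$. The first term then drops out, because the inverse chord and the inverse geodesic distance differ by a quantity that vanishes at coincidence.

To evaluate the rest, let $B_0=(-\nabla^2)^{-1/2}$ on the cone. Its kernel is $1/2\pi$ times the Green function of a line defect restricted to a cross section. Hence $B_0-C$ has the coincidence limit $\kappa(p)/(4\pi^2r)$~\cite{Lin,Smi,Fur}. The kernel of $B-B_0$ is
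\[
\frac p{4\pi^2\sqrt{rr'}}\sum_m\int d\nu\,e^{im(\theta-\theta')}\left(\frac r{r'}\right)^{i\nu}
\left(\frac1{P_m}-\frac1{\lambda_\mu}\right).
\]
The estimates on $\delta_\mu$ below show that $P_m\ge\frac34\lambda_\mu$ for every ring. With (\ref{db}) and (\ref{main}), the integrand is then $O(z^{-1}(1+\mu)^{-2})$, so this kernel is continuous.

The last term of (\ref{sq}) also has a limit. The forms of $C^{-1}$ and $B_0^{-1}$ are minimal Dirichlet integrals of extensions off the sheet, taken in Euclidean space and in the product of the cone with a line. A bi-Lipschitz map relates these two spaces, so the forms are comparable. Therefore $(B+gC)^{-1}\le{\rm const}\,(1+g)^{-1}\sqrt{-\nabla^2}$, and it suffices that $f$ converge in the norm $(f,\sqrt{-\nabla^2}f)^{1/2}$. For the part $B-B_0$ this follows from the bound just given. The kernel of $B_0-C$ is Lipschitz near the charge, has square integrable gradient near the apex, and decays as $1/r$ with gradient $O(1/r^2)$. For this part it is enough to apply $(f,\sqrt{-\nabla^2}f)\le\|f\|\,\|\nabla f\|$ on dyadic annuli.

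Scale invariance now gives
\begin{equation}\label{U}
U(r,\theta)=\frac g{(1+g)^2}\,\frac{q^2}{4\pi\varepsilon}\,\frac{\kappa_n-Q(\theta)}r,
\qquad 0\le Q(\theta)\le\frac{\rm const}{1+g},
\end{equation}
where $Q$ is the limit of $4\pi^2rq^{-2}(f,(B+gC)^{-1}f)$ and
\begin{equation}\label{kn}
\kappa_n=\kappa(p)+p\sum_{m=-\infty}^\infty\int_{-\infty}^\infty
\left[\frac1{P_m(\nu)}-\frac1{\lambda_{p|m|}(\nu)}\right]d\nu .
\end{equation}
The shape of the sheet enters only through $Q$, which can only lower the energy. Attraction for all shapes and all couplings thus follows from the single inequality $\kappa_n<0$.

We prove this inequality for $n\ge4$, $n\ne6$. By (\ref{theta}), $W$ is then at least as large as for the pentagon, and in particular positive. We shall write
\begin{equation}\label{split}
\kappa_n\le\kappa(p)-pA+L,\qquad A=\int\left(\frac1{\lambda_0}-\frac1{P_0}\right)d\nu ,
\end{equation}
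where $L$ bounds the terms with $m\neq0$.

Consider first $A$. The product expansions of $\sinh$ and $\cosh$, with the inequality $(1+a)/(1+b)\ge e^{a-b}$ for $b\ge a\ge0$, give
\[
W\ge\frac{\sinh(\pi x/3)}{\sinh(\pi x/2)\cosh(5\pi x/6)}\ge\Phi(x^2),
\qquad\Phi(u)=\frac23\,\frac{e^{-0.88u}}{1+25u/9}.
\]
We have kept the first factor of the $\cosh$ and used $\frac{5\pi^2}{216}+\frac{25}9(\frac{\pi^2}8-1)<0.88$. In the variable $v=1/(1+u)$, $\Phi$ is proportional to the product of $ve^{-0.88/v}$ and $1/(25-16v)$. Both factors are positive, increasing and convex, and hence so is $\Phi$.

Under the probability density $2x^2w(x)/z$, the mean of $1/(1+x^2)$ is $2(1-1/\lambda_1)/z$. From (\ref{rec}) and (\ref{jen}),
\[
\lambda_1=\frac{z+2}{\lambda_2}\ge\frac{4(z+2)}{z+8}=\frac{12}{11}\,\frac{1+4\nu^2/9}{1+4\nu^2/33},
\]
so this mean is at least $3/(2z+4)$. Jensen's inequality shows that $\beta=P_0/\lambda_0-1$ is at least $\Phi(\frac12+\frac23\nu^2)$, whence
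\[
1+\frac1\beta\le6.57\,(1+0.66\nu^2)\,e^{0.59\nu^2}.
\]
The integrand of $A$ equals $\lambda_1/[z(1+1/\beta)]$, and is therefore at least $0.166\,e^{-\nu^2}/z$. We obtain
\begin{equation}\label{A}
A\ge0.166\cdot2\pi e^{1/4}\,{\rm erfc}(1/2)>0.64 .
\end{equation}

When $4$ divides $n$ we also have $1+W\ge4p/(\pi x)^2$. Then $P_0\ge8p/(\pi^2\lambda_1)$, and the integrand of $A$ is at least $1/z-\pi^2/(8p)$ wherever this is positive. Integrating over $|\nu|\le\sqrt3/2$ for $n=4$ and over $|\nu|\le1/2$ for $n=8$ gives
\begin{equation}\label{A48}
A\ge\frac{4\pi}3-\frac{\sqrt3\,\pi^2}{12}\quad(n=4),\qquad
A\ge\pi-\frac{\pi^2}6\quad(n=8).
\end{equation}

Consider now $m\ne0$. By (\ref{main}) and (\ref{db}), $P_m\ge\lambda_\mu[1-\delta_\mu/(4z)]$, where
\[
\delta_\mu=\frac{16}\pi\sup_x\int_0^\infty W\Delta\,d\eta\le\frac M{\pi\mu},
\qquad M=\int_0^\infty\eta^2W(\eta)\,d\eta .
\]
Writing $1/\lambda_\mu=\lambda_{\mu+1}/[z+\mu(\mu+1)]$ and using (\ref{jen}), we find
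\[
\int\frac{d\nu}{z\lambda_\mu}\le J(\mu)\equiv\pi\left(\frac6{2\mu+1}-\frac1{\mu+1}\right)\le\frac{2\pi}\mu .
\]
Since $4z\ge1$, we may take
\begin{equation}\label{L}
L=\frac p2\sum_{m\ge1}\frac{\delta_{pm}J(pm)}{1-\delta_{pm}}\le\frac{\pi^2M}{6\,(p-M/\pi)},
\end{equation}
the last step being valid for $M<\pi p$.

Table 1 collects the resulting bounds for the common rings. With $b=\pi x/2$, the bounds on $W$ for $n=5,7,8$ come from $\Theta\le\tanh2b$, $\coth2b$ and $\coth b$ respectively. For $n=4$ we use $W=1/[2\sinh(b/3)\sinh b]$.

The values of $\kappa(p)$ are those of Reference~\cite{AFM}. The sign for the pentagon does not depend on their accuracy: $\kappa$ is convex, with $\kappa(1)=0$ and $\kappa(3/2)=4\pi/(3\sqrt3)-1$, so $\kappa(6/5)<0.568$, which suffices.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|r|c|c|c|c|c|}\hline
$n$&$\kappa(p)$&$W\le$&$M\le$&$L<$&$pA>$&$\kappa_n<$\\\hline
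4&$1.418$&$3/(2b\sinh b)$&$3/\pi$&1.32&4.14&$-1.4$\\\hline
5&$0.5249$&$1/\cosh2b$&$1/8$&0.178&0.768&$-0.06$\\\hline
7&$-0.3351$&$1/(2\sinh^2b)$&$2/(3\pi)$&0.443&0.548&$-0.43$\\\hline
8&$-0.5622$&$1/\sinh^2b$&$4/(3\pi)$&1.14&1.12&$-0.54$\\\hline
\end{tabular}
\end{center}
\caption{The geometric coefficient $\kappa(p)$ and upper bounds for the full coefficient $\kappa_n$.}
\end{table}

For $n\ge9$ we have $\Theta\le\coth2b$, so $M\le2/(3\pi)$. Also, $\coth y\le1/y+y/3$ in (\ref{old}) gives $\kappa(p)\le-2\ln2+\pi^2p^2/6$. For $9\le n\le18$ it follows that
\[
\kappa_n\le-2\ln2+\frac{\pi^2p^2}6-0.64\,p+\frac{\pi/9}{p-2/(3\pi^2)} .
\]
The right side is convex in $p$ and is below $-0.1$ at both $p=1/3$ and $p=2/3$. Hence $\kappa_n<-0.1$ in this range.

Finally let $n>18$, so that $\kappa(p)-pA\le-2\ln2$ and $\Theta\le\coth3b$. With $t=\cosh^2b$, Lazarevi\'c's inequality $(\sinh b/b)^3\ge\cosh b$~\cite{Mit} gives
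\[
b^2W\le\frac{2t-1}{(4t-1)\,t^{1/3}}<0.35 ,
\]
the maximum being at $t=(3+\sqrt7)/4$. Using the smaller of the two $\xi$-dependent upper bounds in (\ref{db}),
\[
\int_0^\infty W\Delta\,d\eta\le\frac{1.4}{\pi^2}\sqrt{\xi^3(1-\xi)}\le\frac{1.4}{\pi^2}\,\frac{3\sqrt3}{16}.
\]
Together with $\delta_\mu\le M/(\pi\mu)$, this gives $\delta_\mu\le0.235\min(1,0.29/\mu)$. This bound and $J$ both decrease with $\mu$, so the sum in (\ref{L}) is bounded by an integral:
\[
L\le\frac{0.235\,\pi}{2(0.765)}\left[3\ln1.58-\ln1.29
+0.29\left(6\ln\frac{1.58}{0.58}-\ln\frac{1.29}{0.29}\right)\right]<1.18 .
\]
Hence $\kappa_n<-0.2$. In all the cases above $\delta_\mu<1/4$, as was used earlier.

We have thus shown that {\em for every $n\ge4$ with $n\ne6$, every $g>0$ and every curve $\vec\gamma$, the self-energy (\ref{U}) is strictly negative and the radial force points towards the ring, whatever the sign of $q$.} The triangle must be excluded. There $W=0$ and $\kappa_3=\kappa(2)=\pi$, so by (\ref{U}) it repels at large $g$.

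\section{Localization}

Following Reference~\cite{AFM}, we now let the charge move on the sheet with an effective mass $m^*$. Static screening is appropriate when its speed is small compared with $v_F$. The Hamiltonian, defined by its quadratic form, is
\begin{equation}
H=-\frac{\hbar^2}{2m^*}\left[\frac1r\frac\partial{\partial r}\,r\frac\partial{\partial r}
+\frac{p^2}{r^2}\frac{\partial^2}{\partial\theta^2}\right]-\frac{Z(\theta)}r .
\end{equation}
For $n\ge4$, $n\ne6$, Equation (\ref{U}) shows that $Z$ is bounded and that
\begin{equation}
Z(\theta)\ge Z_0=\frac g{(1+g)^2}\,\frac{q^2|\kappa_n|}{4\pi\varepsilon}>0 .
\end{equation}
Thus $H$ is bounded below and its negative spectrum is discrete.

With $Z_0$ in place of $Z(\theta)$ we have the Coulomb problem on a cone~\cite{Fur,AFM}, whose levels are
\begin{equation}\label{lev}
E_{k,l}=-\frac{m^*Z_0^2}{2\hbar^2\,(k+\frac12+p|l|)^2},\qquad k=0,1,\dots,\quad l\in\mathbb Z .
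\end{equation}
By the min-max principle, $H$ has infinitely many bound states, and its $N$-th level lies at or below the $N$-th of the numbers (\ref{lev}). For the circular cones with $n=4$ and $n=5$, $Z$ is constant, and (\ref{lev}) is the exact spectrum once $Z_0$ is replaced by $Z$.

There remain infinitely many bound states if $H$ is altered within a finite distance of the ring, or if a potential of order $1/r^2$ is added. Indeed, a fixed trial function dilated to the annulus $a<r<2a$ has energy at most ${\rm const}/a^2-Z_0/(2a)$. This is negative for large $a$, and there are infinitely many disjoint annuli of this kind.

\section{Concluding remarks}

We have computed the static polarization of a disclinated graphite sheet and derived from it the force on a point charge. The coefficient (\ref{kn}) joins the two effects that References~\cite{Tam} and~\cite{AFM} treated separately. Its first term is the geometric coefficient of Azevedo, Furtado and Moraes, and the second depends on the connectivity through $n$ modulo $4$.

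For $n>6$ this establishes the attraction they predicted, now for a true monolayer of arbitrary conical shape. For the pentagon and the square it reverses their prediction. The lowest channel of these rings has $|j|=3/10$ and $j=0$, against $1/2$ in the plane, and the resulting gain in screening at $m=0$ outweighs the geometric repulsion.

Our conclusions hold in the Dirac model with the least singular boundary condition, in the random phase approximation and to second order in $q$. The bounds in Table 1 settle the sign and are not meant to be sharp. The attraction of electrons to pentagons and their repulsion from heptagons, found by Tamura and Tsukada, is odd in the charge and requires the breaking of electron-hole symmetry by the lattice. It is distinct from the even, long-range force obtained here, and any net charge trapped at the ring would add its own Coulomb field to (\ref{U}).

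\end{document}
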